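\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\qfor}{\quad\text{for }}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title[Dimension two for functions of genus zero]{An elementary proof that certain functions of genus zero have a fast escaping set of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sixsmith proved that the fast escaping set of a transcendental entire function of genus zero has Hausdorff dimension two if the zeros lie in a sector of opening less than $\pi$. The same holds for its intersection with the Julia set if all Fatou components are simply connected. We give a short proof, in which the digits of a point of the unit square prescribe a fast escaping orbit. The proof needs no islands theorem, distortion theorem or area estimate.
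\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function. Its \emph{Fatou set} $F(f)$ is the largest open set on which the iterates $f^n$ form a normal family, and its \emph{Julia set} is $J(f)=\mathbb{C}\setminus F(f)$. The Julia set is closed, non-empty and completely invariant; see \cite{Bsurvey}. Write $M(r)=\max_{|z|=r}|f(z)|$, let $M^n$ be the $n$th iterate of $M$, and fix $R_0>0$ such that $M(r)>r$ for $r\geq R_0$. The \emph{fast escaping set} \cite{BH,RSfast} is
\[
A(f)=\{z:\text{for some }\ell\geq0,\ |f^{n+\ell}(z)|\geq M^n(R_0)\text{ for all }n\geq1\}.
\]
We refer to \cite{BR} for a survey of escaping points, and write $\dim_H$ for Hausdorff dimension.

McMullen \cite{McM} showed that Julia sets of exponential maps have dimension two, by estimating the densities of nested sets. Bergweiler and Karpi\'nska \cite{BK} combined his method with the Ahlfors islands theorem to treat all functions of sufficiently regular growth. Sixsmith \cite[Theorem 1.2]{Six} adapted their construction to obtain the following result, in which the hypothesis concerns the zeros rather than the growth.

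\begin{theorem}\label{main}
Let
\begin{equation}\label{fdef}
f(z)=cz^q\prod_{n=1}^\infty\left(1+\frac{z}{a_n}\right)
\end{equation}
be a transcendental entire function, where $c\neq0$, $q\geq0$ is an integer and $0<|a_1|\leq|a_2|\leq\cdots$. Assume that, for some $n_0\in\mathbb{N}$ and some real $\theta_1,\theta_2$ with $0\leq\theta_2-\theta_1<\pi$,
\begin{equation}\label{angle}
\arg a_n\in[\theta_1,\theta_2]\pmod{2\pi},\qfor n\geq n_0.
\end{equation}
If no component of $F(f)$ is multiply connected, then $\dim_H(J(f)\cap A(f))=2$.
\end{theorem}

The assumption on $F(f)$ enters only in the last step of the proof, so we also recover \cite[Corollary 1.1]{Six}.

\begin{corollary}\label{cor}
Every transcendental entire function satisfying \eqref{fdef} and \eqref{angle} has $\dim_H A(f)=2$.
\end{corollary}

Our purpose is to prove these results by elementary means. In logarithmic coordinates, $f$ maps a small disc around a Gaussian integer over an $N\times N$ array of such discs, while stretching distances by at most $KN$. Here $N$ is large and depends on the disc, but $K$ is fixed. We label the array with the $N^2$ digits of a base $N$ expansion in the unit square. Each point of the square then prescribes an orbit, and is a H\"older function of the starting point of that orbit. The loss of a factor $K$ at each step is negligible beside $N$, so the H\"older exponent is close to $1$.

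\begin{remark}
The proof in \cite{Six}, the only earlier one that we know, uses the Ahlfors islands theorem, the Koebe distortion theorem and McMullen's density lemma. It also uses a lower bound for $|zf'/f|$ in terms of $M$, an estimate for $\log\log M^n$, and criteria from other papers for a point to lie in $A(f)$ or $J(f)$. None of these is needed below. Apart from the basic properties of $J(f)$ listed above, we use only Rouch\'e's theorem and the effect of a H\"older map on dimension.
\end{remark}

\begin{remark}
Several ideas are borrowed. Estimating the product factor by factor in a sector opposite the zeros is Sixsmith's idea, and Lemma~\ref{size} is a lighter version of \cite[Lemma 3.1]{Six}. The way that the constant $\sigma$ is absorbed under iteration follows \cite[Theorem 2.7]{RSfast} and \cite[Section 7]{Six}. Logarithmic coordinates were brought to the subject by Eremenko and Lyubich \cite{EL}. Our use of $\Real g'>0$ is the Noshiro--Warschawski argument \cite[Theorem 2.16]{Duren}, and finding an orbit from a chain of coverings is standard; see \cite[Lemma 1]{RSslow}. Points of $J(f)$ are detected by means of large circles, as in the proof of \cite[Theorem 1.3]{Barea}, which builds on \cite[Theorem 3.1]{Sixarea}; the paper \cite{Barea} also avoids distortion estimates, by a different method. Finally, bounding dimension by a H\"older map onto a cube is a classical device; see \cite{KMZ} for general results.
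\end{remark}

Section~\ref{Sdefs} fixes notation. Section~\ref{Slemmas} states three lemmas, from which the theorem is deduced in Section~\ref{Smain}. The lemmas are proved in Sections~\ref{Ssize}, \ref{Sdiscs} and~\ref{Scode}.

\section{Definitions and assumptions}\label{Sdefs}

From now on $f$ satisfies \eqref{fdef} and \eqref{angle}. Conjugation by a rotation preserves the form \eqref{fdef} and does not affect the conclusions, so we may assume that
\[
|\arg a_n|\leq\theta<\pi/2,\qfor n\geq n_0.
\]
For these $n$ and $z>0$ we have $|1+z/a_n|\geq1+z\cos\theta/|a_n|$, so the convergence of the product gives $\sum1/|a_n|<\infty$. Fix $0<\delta\leq1/10$ with $\theta+2\pi\delta<\pi/2$, and put
\[
\sigma=\tfrac12\cos(\theta+2\pi\delta),\qquad K=\frac{16}{\delta\sigma^2}.
\]
For $R,r>0$, let
\[
S(R)=\{z:|z|\geq R,\ |\arg z|\leq2\pi\delta\},\qquad
L(r)=q+\sum_{n=1}^\infty\frac{r}{r+|a_n|}.
\]
Each term of the sum increases to $1$, so $L(r)$ increases to infinity with $r$. Also, $L(r)/r$ is decreasing.

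We write $B(a,r)$ for the open disc with centre $a$ and radius $r$. For each Gaussian integer $p\in\mathbb{Z}[i]$, let $D_p=\overline{B(p,\delta)}$; these closed discs are pairwise disjoint. The unit square, and its set of digits in base $N$, are
\[
Q=\{s+is':0\leq s,s'<1\},\qquad \Delta(N)=\{j+ik:j,k\in\{0,\dots,N-1\}\}.
\]

\section{Lemmas required for the proof of Theorem~\ref{main}}\label{Slemmas}

The first lemma contains all that we need to know about the product.

\begin{lemma}\label{size}
If $R$ is sufficiently large, then every $z\in S(R)$ satisfies
\begin{gather}
\sigma|f(z)|\geq M(\sigma|z|),\label{modulus}\\
\sigma L(|z|)\leq\Real\frac{zf'(z)}{f(z)}\leq\left|\frac{zf'(z)}{f(z)}\right|\leq\frac{L(|z|)}{\sigma}.\label{logder}
\end{gather}
\end{lemma}

Fix such an $R$, so large that $\sigma R\geq R_0$ and that $B(0,R)$ meets $J(f)$. By \eqref{modulus},
\begin{equation}\label{outward}
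|f(z)|>|z|,\qfor z\in S(R).
\end{equation}
Fix also $\varepsilon\in(0,1]$. For a large integer $x$, to be chosen in the next lemma, let
\[
P=\{p\in\mathbb{Z}[i]:\Real p\geq x\},\qquad D=\bigcup_{p\in P}D_p.
\]
When $x$ is large we have $\exp(2\pi D)\subset S(R)$, and $f$ has no zeros in this set. Choosing a branch of the logarithm on each disc, we obtain a function $g$, analytic in a neighbourhood of $D$, such that
\begin{equation}\label{lift}
e^{2\pi g(w)}=f(e^{2\pi w}),\qfor w\in D.
\end{equation}
The second lemma provides the arrays of discs.

\begin{lemma}\label{discs}
If $x$ is sufficiently large, then for each $p\in P$ there are an integer $N_p\geq K^{1/\varepsilon}$ and a point $p^*\in\mathbb{Z}[i]$ with the following properties.
\begin{enumerate}[(i)]
\item $2|w-w'|\leq|g(w)-g(w')|\leq KN_p|w-w'|$, for $w,w'\in D_p$.
\item $g(D_p)\supset B(g(p),2N_p)$.
\item $p^*+d\in P$ and $g(D_p)\supset D_{p^*+d}$, for every $d\in\Delta(N_p)$.
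\end{enumerate}
\end{lemma}

Fix such an $x$. The third lemma, which depends only on the second, assigns an orbit to each point of the square.

\begin{lemma}\label{code}
There is a map $\omega:Q\to D_x$ with the following properties, for all $t,t'\in Q$.
\begin{enumerate}[(a)]
\item $g^n(\omega(t))\in D$, for all $n\geq0$.
\item Every neighbourhood of $\omega(t)$ contains a set which some iterate of $g$ maps onto a disc $D_p$ with $p\in P$.
\item $|t-t'|^{1+\varepsilon}\leq12K\,|\omega(t)-\omega(t')|$.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{main}}\label{Smain}

Let $W=\omega(Q)$ and $E=\exp(2\pi W)$. A H\"older map with exponent $\alpha$ multiplies Hausdorff dimension by at most $1/\alpha$ \cite[Proposition 2.3]{Fal}. By Lemma~\ref{code}(c), $\omega$ is injective and $\omega^{-1}:W\to Q$ is H\"older with exponent $1/(1+\varepsilon)$. Since $w\mapsto e^{2\pi w}$ is bi-Lipschitz on $D_x$, we obtain
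\[
\dim_H E=\dim_H W\geq\frac{\dim_H Q}{1+\varepsilon}=\frac{2}{1+\varepsilon}.
\]

Let $w\in W$ and $z=e^{2\pi w}$. By Lemma~\ref{code}(a) and \eqref{lift}, the orbit of $z$ under $f$ stays in $S(R)$. As $M$ is increasing, \eqref{modulus} gives, by induction,
\[
\sigma|f^n(z)|\geq M^n(\sigma|z|)\geq M^n(R_0),\qfor n\geq1.
\]
Since $\sigma<1$, it follows that $E\subset A(f)$. As $\varepsilon$ was arbitrary, Corollary~\ref{cor} is proved.

Now assume that $F(f)$ has no multiply connected component. Then $J(f)$ meets every circle $|\zeta|=r$ with $r\geq R$. Otherwise that circle would lie in a simply connected component of $F(f)$, which would then contain $B(0,R)$, contrary to the choice of $R$.

Let $V$ be a neighbourhood of $w$. By Lemma~\ref{code}(b) and Lemma~\ref{discs}(ii), some iterate of $g$ maps a subset of $V$ onto a vertical segment of length $1$ through $g(p)$, for some $p\in P$. Hence the image of $\exp(2\pi V)$ under the same iterate of $f$ contains the circle $|\zeta|=|f(e^{2\pi p})|$, whose radius exceeds $R$ by \eqref{outward}. This circle meets $J(f)$, and so, by complete invariance, does $\exp(2\pi V)$. Since $V$ was arbitrary and $J(f)$ is closed, $z\in J(f)$. Thus $E\subset J(f)\cap A(f)$, and the theorem follows on letting $\varepsilon\to0$.\qed

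\section{Proof of Lemma~\ref{size}}\label{Ssize}

Let $z\in S(R)$, $r=|z|$ and $u_n=a_n/z$. If $R$ is large, then for every $n$,
\begin{equation}\label{two}
\Real(1+u_n)\geq\sigma(1+|u_n|)\quad\text{and}\quad|1+u_n|\geq2\sigma+|u_n|.
\end{equation}
Indeed, for $n\geq n_0$ both inequalities follow from $\Real u_n\geq2\sigma|u_n|$ and $2\sigma<1$, the second by squaring. For the finitely many $n<n_0$ they hold because $u_n$ is close to $0$.

The first inequality in \eqref{two} gives
\[
\frac{\sigma}{1+|u_n|}\leq\frac{\Real(1+u_n)}{|1+u_n|^2}=\Real\frac{1}{1+u_n}\leq\frac{1}{|1+u_n|}\leq\frac{1}{\sigma(1+|u_n|)}.
\]
Summing over $n$ proves \eqref{logder}, because
\[
\frac{zf'(z)}{f(z)}=q+\sum_{n=1}^\infty\frac1{1+u_n}\quad\text{and}\quad L(r)=q+\sum_{n=1}^\infty\frac1{1+|u_n|}.
\]

The second inequality in \eqref{two} says that $|1+z/a_n|\geq1+2\sigma r/|a_n|$. On the other hand, $M(\sigma r)\leq|c|r^q\prod(1+\sigma r/|a_n|)$. Therefore
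\[
\frac{|f(z)|}{M(\sigma r)}\geq\prod_{n=1}^\infty\frac{|a_n|+2\sigma r}{|a_n|+\sigma r}.
\]
Every factor exceeds $1$ and tends to $2$ as $r\to\infty$. So the product exceeds $1/\sigma$ for large $r$, which proves \eqref{modulus}.\qed

\section{Proof of Lemma~\ref{discs}}\label{Sdiscs}

For $p\in P$, put $r=e^{2\pi p}>0$ and $N_p=\lfloor\delta\sigma L(r)/4\rfloor$. If $x$ is large, then $N_p\geq K^{1/\varepsilon}$ for all $p\in P$; in particular $N_p\geq\delta\sigma L(r)/8$.

Let $w\in D_p$ and $z=e^{2\pi w}$. Since $2\pi\delta<\log2$, we have $r/2\leq|z|\leq2r$, and hence $L(r)/2\leq L(|z|)\leq2L(r)$. As $g'(w)=zf'(z)/f(z)$, it follows from \eqref{logder} that
\[
\frac{2N_p}{\delta}\leq\Real g'(w)\leq|g'(w)|\leq KN_p.
\]
For distinct $w,w'\in D_p$, the quotient $(g(w)-g(w'))/(w-w')$ is the mean of $g'$ on the segment from $w'$ to $w$. Hence
\[
\frac{2N_p}{\delta}|w-w'|\leq|g(w)-g(w')|\leq KN_p|w-w'|.
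\]
This gives (i). It also shows that $|g-g(p)|\geq2N_p$ on $\partial D_p$, so (ii) follows from Rouch\'e's theorem.

Let $p^*$ be a Gaussian integer nearest to $g(p)$, and let $d\in\Delta(N_p)$. The distance from $g(p)$ to any point of $D_{p^*+d}$ is at most
\[
1/\sqrt2+\sqrt2(N_p-1)+\delta<2N_p,
\]
so $D_{p^*+d}\subset g(D_p)$ by (ii). Finally, $\Real g(w)>\Real w\geq x-\delta$ on $D_p$, by \eqref{outward} and \eqref{lift}. So the integer $\Real(p^*+d)$ is at least $x$, which completes the proof of (iii).\qed

\section{Proof of Lemma~\ref{code}}\label{Scode}

We expand $t\in Q$ in a variable base, letting each digit select the next disc and each disc select the next base. Put $t_0=t$ and $p_0=x$. Given $t_n\in Q$ and $p_n\in P$, define $d_n\in\Delta(N_{p_n})$, $t_{n+1}\in Q$ and $p_{n+1}\in P$ by
\begin{equation}\label{digits}
N_{p_n}t_n=d_n+t_{n+1},\qquad p_{n+1}=p_n^*+d_n.
\end{equation}
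The sets
\[
X_n=\{w:g^k(w)\in D_{p_k}\text{ for }0\leq k\leq n\}
\]
are compact and nested. By Lemma~\ref{discs}(iii) and induction, $g^n(X_n)=D_{p_n}$. By Lemma~\ref{discs}(i), the diameter of $X_n$ is at most $2^{-n}\cdot2\delta$. So the $X_n$ shrink to a single point, which we call $\omega(t)$, and (a) and (b) hold.

To prove (c), let $t\neq t'$, and use primes for the sequences belonging to $t'$. Suppose that $d_k=d_k'$ for all $k<n$. Then $p_k=p_k'$ for all $k\leq n$, and \eqref{digits} gives
\[
t_n-t_n'=N_{p_0}\cdots N_{p_{n-1}}(t-t').
\]
Since $|t_n-t_n'|\leq2$ and each $N_{p_k}\geq K^{1/\varepsilon}$, we deduce that
\begin{equation}\label{first}
|t-t'|^\varepsilon\leq2K^{-n}.
\end{equation}
This cannot hold for all $n$. So there is a least $n$ with $d_n\neq d_n'$, and \eqref{first} holds for that $n$.

Put $\rho=|d_n-d_n'|\geq1$ and $\Lambda=N_{p_0}\cdots N_{p_n}$. By \eqref{digits},
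\[
\Lambda|t-t'|=|d_n-d_n'+t_{n+1}-t_{n+1}'|\leq\rho+2\leq3\rho.
\]
The orbits of $\omega(t)$ and $\omega(t')$ lie in the same discs up to time $n$. At time $n+1$ they lie in discs of radius $\delta$ whose centres are a distance $\rho$ apart. So Lemma~\ref{discs}(i) gives
\[
\rho/2\leq\rho-2\delta\leq|g^{n+1}(\omega(t))-g^{n+1}(\omega(t'))|\leq K^{n+1}\Lambda\,|\omega(t)-\omega(t')|.
\]
Combining the last two estimates, we find that
\begin{equation}\label{second}
|t-t'|\leq6K^{n+1}|\omega(t)-\omega(t')|.
\end{equation}
The product of \eqref{first} and \eqref{second} is (c).\qed

\end{document}
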